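# A short proof of the inversion theorem for Radon transforms on affine Grassmannians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubin and Wang reconstructed a function on the $k$-planes of $\mathbb R^n$ from its Radon transform on $k'$-planes. We give a short, self-contained proof of such a reconstruction. The dual transform maps a power of a Gram determinant to another power of a Gram determinant, and differentiating this identity produces a positive approximate identity. The resulting formula holds for both parities of $k'-k$. It also holds in the full ranges of exponents in which the transform exists, so the auxiliary parameter of Rubin and Wang disappears. The same argument inverts the dual transform.

## 1. Introduction

Throughout, $0<k<k'<n$ and
$$d=k'-k,\qquad q=n-k'.$$
The Grassmannian $G_{n,k}$ of linear subspaces carries its invariant probability measure. So does the Grassmannian $G_k(V)$ of any Euclidean space $V$. The affine Grassmannian $G(n,k)$ consists of the planes $\tau=\xi+u$ with $\xi\in G_{n,k}$ and $u\in\xi^\perp$, and has the measure $d\tau=d\xi\,du$. Put $|\tau|=|u|$ and $\langle\tau\rangle=(1+|\tau|^2)^{1/2}$.

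The Radon transform and its dual are
$$Rf(\eta+v)=\int_{G_k(\eta)}\int_{\xi^\perp\cap\eta}f(\xi+v+y)\,dy\,d\xi,\qquad 
R^*\varphi(\xi+u)=\int_{G_d(\xi^\perp)}\varphi(\xi+E+u)\,dE,$$
where $f$ is a function on $G(n,k)$ and $\varphi$ is a function on $G(n,k')$. We write $C_\mu$ for the continuous functions that are $O(\langle\tau\rangle^{-\mu})$, and $L^1_\lambda$ for $L^1(\langle\tau\rangle^{-\lambda}d\tau)$.

### Known results

**Theorem (Rubin–Wang [RW, Theorem 3.7]).** *Let $\varkappa$ be an integer with $k\le\varkappa<n-k'$. Suppose that*
$$f\in C_\mu,\ \ \mu>d+\varkappa,\qquad\text{or}\qquad f\in L^p,\ \ 1\le p<\frac{n-k}{d+\varkappa}.\tag{1}$$
*Then $f$ is recovered from $Rf$ by an explicit limit formula. In the first case the limit is uniform on every fibre $\xi^\perp$. In the second it holds in $L^p(\xi^\perp)$ for almost every $\xi$.*

Their formula has two stages. The first inverts a Radon transform between compact Grassmannians by the theorem of Grinberg and Rubin [GR]. That theorem uses fractional calculus on the cone of positive matrices, and Zhang [Z] simplified its proof. The second stage inverts a Radon–John transform by Erdélyi–Kober derivatives [R3].

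Earlier, Graev [Gr] and Gonzalez and Kakehi [GK] treated smooth rapidly decreasing functions for even $d$. Rubin [R1] proved that $R$ is injective on $L^1_q$ exactly when $k+k'\le n-1$. He inverted it there by stereographic projection followed by [GR]. He also showed that $\mu>d$ and $p<(n-k)/d$ are the sharp conditions for $Rf$ to exist.

Rubin and Wang ask how to eliminate $\varkappa$ without stereographic projection [RW, §5]. The later account [R4, §2.4] refers to these papers for inversion and remarks that most known formulas are complicated. Both reconstructions I know of for the classes (1), those of [R1] and [RW], rest on the theorem of [GR].

### The new formula

A *frame* of a $j$-plane $\tau$ is an $(n+1)\times(j+1)$ matrix
$$T=\begin{pmatrix}1&0\\ x&Y\end{pmatrix},$$
where $x\in\tau$ and the columns of $Y$ are an orthonormal basis of the direction of $\tau$. For a positive definite matrix $P$ of size $n+1$, define the Gram determinant
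$$P[\tau]=\det(T^\top PT).$$
Two frames of $\tau$ differ by a right factor of determinant $\pm1$, so $P[\tau]$ is well defined. Note that $I[\tau]=\langle\tau\rangle^2$.

For a symmetric matrix variable $S=(s_{ij})$, let $\Delta=\det\big(-\tfrac12(1+\delta_{ij})\,\partial/\partial s_{ij}\big)$. Thus $\Delta e^{-\operatorname{tr}SX}=(\det X)e^{-\operatorname{tr}SX}$ for symmetric $X$. For integers $a\ge r$ put
$$[a]_{r,m}=\prod_{i=0}^{r-1}\frac{\Gamma(m+(a-i)/2)}{\Gamma((a-i)/2)}>0.$$

Now let $S$ have size $k+1$, and let $P_S=\operatorname{diag}(S,I_{n-k})$. For integers $m>d/2$ and $\zeta\in G(n,k')$, set
$$w_m(\zeta)=\Delta^m\Big\{(\det S)^{d/2}\,P_S[\zeta]^{-(n-k)/2}\Big\}\Big|_{S=I}.$$

**Theorem 1.** *Let $k+k'\le n-1$ and $f\in L^1_q(G(n,k))$. For a plane $\xi+x$ with $x\in\xi^\perp$, choose a rotation $\rho$ with $\rho\,\mathbb R^k=\xi$, and put*
$$f_m(\xi+x)=\frac1{\gamma_m}\int_{G(n,k')}Rf(\rho\zeta+x)\,w_m(\zeta)\,d\zeta,\tag{2}$$
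*where*
$$\gamma_m=[q]_{k+1,m}\,\frac{[k]_{k,m}}{[n]_{k,m}}\,\frac{\pi^{(n-k)/2}\,\Gamma(m-d/2)}{\Gamma(m+q/2)}.$$
*The integral converges absolutely, and the following hold as $m\to\infty$.*

*(a) $f_m\to f$ at every Lebesgue point of $f$, hence almost everywhere.*

*(b) If $f$ is continuous and vanishes at infinity, then $f_m\to f$ uniformly on $G(n,k)$.*

*(c) If $f\in L^p$ with $1\le p<\infty$, then $f_m\to f$ in $L^p(G(n,k))$, and in $L^p(\xi^\perp)$ for almost every $\xi$.*

An admissible $\varkappa$ exists exactly when $k+k'\le n-1$. Since $\dim\xi^\perp=q+d$, we have $C_\mu\subset L^1_q$ for $\mu>d$. By Hölder's inequality, $L^p\subset L^1_q$ for $1\le p<(n-k)/d$. So Theorem 1 reconstructs every function in (1), with the same modes of convergence, and extends the ranges to the sharp ones.

### What is new, and what is borrowed

Formula (2) and its proof are new, as far as I know. Injectivity on $L^1_q$ is due to Rubin [R1].

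The proof, in Sections 2 and 3, uses no earlier inversion theorem, not even the classical one for $k=0$. It needs no fractional calculus, Fourier transform, distributions or harmonic analysis. Homogeneous coordinates enter through the Gram determinants, but neither $f$ nor $R$ is transferred to a compact Grassmannian. This answers the question of Rubin and Wang.

Several ingredients are classical.

- Seeking $w$ such that $R^*w$ is an approximate identity is the convolution–backprojection method [N]. For $k=0$, peaks like ours appear in [R2], following Samko.
- Lemma 1 is the normalization of Chikuse's matrix angular Gaussian density [C].
- Lemma 2 is Gårding's form of the Cayley identity [Gå].
- Identity (4) reflects the projective covariance of the Radon transform [GGR].
- Letting the number of derivatives tend to infinity imitates Widder's inversion of the Stieltjes transform [W].

Section 4 treats the dual transform. Since (2) is a different formula from that of Rubin and Wang, the Appendix also proves their two-stage formula as they state it. Nothing else depends on the Appendix.

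## 2. Three calculus lemmas

For a quadratic form $B$ on a Euclidean space, $B_E$ denotes its restriction to a subspace $E$. Determinants of forms are taken in orthonormal bases, and $|W|$ is the Hilbert–Schmidt norm of a matrix.

**Lemma 1.** *If $B$ is positive definite on $\mathbb R^N$, then*
$$\int_{G_{N,j}}(\det B_E)^{-N/2}\,dE=(\det B)^{-j/2}.$$

*Proof.* Let $g=B^{1/2}$. In orthonormal bases adapted to $E\oplus E^\perp$ and $gE\oplus(gE)^\perp$, we have $g=\begin{pmatrix}a&b\\0&c\end{pmatrix}$ with $(\det a)^2=\det B_E$. The map $g$ sends the graph of a small $X:E\to E^\perp$ to the graph of $cX(a+bX)^{-1}$. So the diffeomorphism $E\mapsto gE$ of $G_{N,j}$ has differential $X\mapsto cXa^{-1}$ at $E$. Its Jacobian is
$$|\det c|^j\,|\det a|^{j-N}=(\det B)^{j/2}(\det B_E)^{-N/2},$$
and the Jacobian integrates to $1$. ∎

**Lemma 2.** *If $S$ is positive definite of size $r$ and $a\ge r$ is an integer, then*
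$$\Delta^m(\det S)^{-a/2}=[a]_{r,m}\,(\det S)^{-a/2-m}.$$

*Proof.* Apply $\Delta^m$ to the Gaussian integral
$$(\det S)^{-a/2}=\pi^{-ar/2}\int_{\mathbb R^{a\times r}}e^{-\operatorname{tr}SZ^\top Z}\,dZ,$$
and then replace $Z$ by $ZS^{-1/2}$. This gives the formula with the constant
$$\pi^{-ar/2}\int\det(Z^\top Z)^m e^{-|Z|^2}dZ=\prod_{i=0}^{r-1}\pi^{-(a-i)/2}\int_{\mathbb R^{a-i}}|z|^{2m}e^{-|z|^2}dz=[a]_{r,m}.$$
The first equality holds because $\det Z^\top Z$ is the product of the squared distances from each column to the span of the preceding columns. ∎

**Lemma 3.** *Let $\nu$ be a measure with continuous positive density on a matrix space $\mathbb R^{a\times b}$. Put $h(W)=\det(I+W^\top W)^{-1}$, and assume $h^m\in L^1(\nu)$ for large $m$. If $0$ is a Lebesgue point of $F\in L^1(\nu)$, then*
$$\int Fh^m\,d\nu\Big/\int h^m\,d\nu\longrightarrow F(0).$$

*Proof.* Let $N=ab$. Diagonalizing $W^\top W$ gives $e^{-|W|^2}\le h\le(1+|W|^2)^{-1}$. Hence the denominator is at least $cm^{-N/2}$ for some $c>0$.

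Given $\varepsilon>0$, choose $\delta\le1$ with $\int_{|W|<r}|F-F(0)|\,d\nu\le\varepsilon r^N$ for all $r\le\delta$. For $|W|<\delta$ we have $h^m\le e^{-m|W|^2/2}=\int_{m|W|^2/2}^\infty e^{-s}ds$. Therefore
$$\int_{|W|<\delta}|F-F(0)|\,h^m\,d\nu\le\varepsilon\int_0^\infty e^{-s}(2s/m)^{N/2}ds=C_N\,\varepsilon\, m^{-N/2}.$$
The integral over $|W|\ge\delta$ is $O((1+\delta^2)^{-m})$. ∎

## 3. Proof of Theorem 1

For nonnegative $f$ and $\varphi$,
$$\int_{G(n,k')}Rf\cdot\varphi\,d\zeta=\int_{G(n,k)}f\cdot R^*\varphi\,d\tau.\tag{3}$$
Indeed, $\xi^\perp=\eta^\perp\oplus(\xi^\perp\cap\eta)$ when $\xi\subset\eta$. So both sides equal the invariant mean of $\int_{\xi^\perp}f(\xi+u)\varphi(\eta+u)\,du$ over all flags $\xi\subset\eta$. By linearity, (3) holds whenever $\int|f|\,R^*|\varphi|<\infty$.

### Step 1. The key identity

We claim that, for every positive definite $P$,
$$R^*\big(P[\,\cdot\,]^{-(n-k)/2}\big)(\tau)=(\det P)^{-d/2}\,P[\tau]^{-q/2}.\tag{4}$$

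Let $T$ be a frame of $\tau=\xi+u$. Append to it the columns $\binom0y$, where $y$ runs through an orthonormal basis of $\xi^\perp$. The resulting square matrix $\tilde T$ has determinant $\pm1$. Let $B$ be the Schur complement of the block $T^\top PT$ in $\tilde T^\top P\tilde T$. It is a positive definite form on $\xi^\perp$, and Schur's determinant formula gives
$$\det P=P[\tau]\det B,\qquad P[\tau+E]=P[\tau]\det B_E\quad(E\subset\xi^\perp).$$
By Lemma 1, the left side of (4) equals $P[\tau]^{-(n-k)/2}(\det B)^{-d/2}$. Since $n-k-d=q$, this is the right side.

Taking $P=I$ and using (3), we get
$$\int R|f|\,\langle\zeta\rangle^{k-n}d\zeta=\int|f|\,\langle\tau\rangle^{-q}d\tau<\infty.\tag{5}$$

### Step 2. Differentiation

Let $\cos(\xi,\xi_0)$ be the absolute value of the determinant of the orthogonal projection $\xi\to\xi_0$. The top square block $T_0$ of a frame of $\tau=\xi+u$ satisfies $|\det T_0|=\cos(\xi,\mathbb R^k)$. So for almost every $\tau$ we can write $T=\binom IW T_0$.

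The matrix $W$ lists the intercepts and slopes of $\tau$ as a graph over $\mathbb R^k$. These are coordinates on $G(n,k)$ centred at the plane $\mathbb R^k$. In them,
$$P_S[\tau]=\cos^2(\xi,\mathbb R^k)\det(S+W^\top W),\qquad h(W)=\frac{\cos^2(\xi,\mathbb R^k)}{\langle\tau\rangle^2}.$$

Put $P=P_S$ in (4), multiply by $(\det S)^{d/2}$, and apply $\Delta^m$ at $S=I$. We may differentiate under $R^*$, which is an integral over a compact manifold. The hypothesis $k+k'\le n-1$ says exactly that $q\ge k+1$, so Lemma 2 applies to $S+W^\top W$. We obtain
$$R^*w_m(\tau)=[q]_{k+1,m}\,\langle\tau\rangle^{-q}\,h(W)^m.\tag{6}$$

The integral of (6) over $G(n,k)$ is $[q]_{k+1,m}\alpha_m\beta_m=\gamma_m$, where
$$\alpha_m=\int_{G_{n,k}}\cos^{2m}(\xi,\mathbb R^k)\,d\xi=\frac{[k]_{k,m}}{[n]_{k,m}},\qquad
\beta_m=\int_{\mathbb R^{n-k}}\frac{du}{(1+|u|^2)^{m+q/2}}=\frac{\pi^{(n-k)/2}\Gamma(m-d/2)}{\Gamma(m+q/2)}.$$
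Here $\beta_m$ is a beta integral. To evaluate $\alpha_m$, take a Gaussian $n\times k$ matrix $Z$ with top square block $Z_0$. Its column space $\xi$ is uniformly distributed and independent of $Z^\top Z$, and $\det Z_0^\top Z_0=\cos^2(\xi,\mathbb R^k)\det Z^\top Z$. Now take $m$-th moments, which were computed in Lemma 2.

### Step 3. Passage to the limit

We have $P_S[\zeta]=\langle\zeta\rangle^2\det(P_S)_L$, where $L$ is the column space of a frame of $\zeta$. The last factor is smooth and positive in $(S,L)$, and $L$ lies in a compact manifold. Hence $|w_m(\zeta)|\le C_m\langle\zeta\rangle^{k-n}$.

By (5), the integral $\int Rf\cdot w_m$ therefore converges absolutely. By (3) and (6),
$$\frac1{\gamma_m}\int Rf\cdot w_m\,d\zeta=\frac{\int f\,h^m\,d\nu}{\int h^m\,d\nu},\qquad d\nu=\langle\tau\rangle^{-q}d\tau.\tag{7}$$
By Lemma 3, this tends to $f(\mathbb R^k)$ if $\mathbb R^k$ is a Lebesgue point of $f$. Rigid motions commute with $R$ and preserve $L^1_q$, so we may apply this to $\tau\mapsto f(\rho\tau+x)$. This proves the absolute convergence of (2) and the inversion formula (a).

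### Step 4. Convergence in norm

Written at a general plane $\xi_0+x$ with $x\in\xi_0^\perp$, identity (7) reads
$$f_m(\xi_0+x)=\int_{G_{n,k}}\int_{\xi^\perp}f(\xi+x+u)\,a_m(\xi,\xi_0)\,b_m(u)\,du\,d\xi.\tag{8}$$
Here $a_m=\cos^{2m}/\alpha_m$ and $b_m=(1+|u|^2)^{-m-q/2}/\beta_m$ are probability densities. By Lemma 3, their product concentrates at $(\xi,u)=(\xi_0,0)$. By rotation invariance, the rate does not depend on $\xi_0$.

For (b), it is thus enough that $f(\xi+x+u)-f(\xi_0+x)\to0$ as $(\xi,u)\to(\xi_0,0)$, uniformly in $\xi_0$ and $x$. For large $|x|$ both terms are small, because $|\xi+x+u|\ge|x|\cos(\xi,\xi_0)-|u|$. For bounded $x$, use uniform continuity on compact sets.

For (c), let $\|f\|_\xi$ be the norm of $f(\xi+\cdot)$ in $L^p(\xi^\perp)$. The projection $\xi_0^\perp\to\xi^\perp$ has Jacobian $\cos(\xi,\xi_0)$. So Jensen's inequality in (8) gives
$$\|f_m\|_{\xi_0}^p\le\int\frac{a_m(\xi,\xi_0)}{\cos(\xi,\xi_0)}\|f\|_\xi^p\,d\xi\le\frac{\alpha_{m-1}}{\alpha_m}\int a_{m-1}(\xi,\xi_0)\,\|f\|_\xi^p\,d\xi.$$
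The formula for $\alpha_m$ shows that $\alpha_{m-1}/\alpha_m\to1$. Integrating in $\xi_0$ gives $\limsup\|f_m\|_p\le\|f\|_p$.

If $\xi$ is the graph of $X:\xi_0\to\xi_0^\perp$, then $\cos^2(\xi,\xi_0)=h(X)$. So Lemma 3 also gives $\limsup\|f_m\|_{\xi_0}\le\|f\|_{\xi_0}$ for almost every $\xi_0$.

By (a), $f_m\to f$ almost everywhere on $G(n,k)$, and hence almost everywhere on almost every fibre. Fatou's lemma applied to $2^{p-1}(|f_m|^p+|f|^p)-|f_m-f|^p$ now gives both assertions of (c). ∎

## 4. The dual transform

Let $S$ now have size $q$, and let $Q_S=\operatorname{diag}(I_{k'+1},S^{-1})$. For $m\ge1$ put
$$w_m^*(\tau)=\Delta^m\Big\{(\det S)^{-(k+1)/2}\,Q_S[\tau]^{-(k'+1)/2}\Big\}\Big|_{S=I},$$
$$\gamma_m^*=c_0\,[k+1]_{q,m}\,\frac{[k']_{k',m}}{[n]_{k',m}}\,\frac{\pi^{q/2}\,\Gamma(m+\frac{k+1-q}2)}{\Gamma(m+\frac{k+1}2)},\qquad c_0=\frac{\pi^{d/2}\,\Gamma(\frac{k+1}2)}{\Gamma(\frac{k'+1}2)}.$$

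**Theorem 2.** *Let $k+k'\ge n-1$ and $\varphi\in L^1_{k+1}(G(n,k'))$. If $\rho$ is a rotation and $\rho\,\mathbb R^{k'}+x$ is a Lebesgue point of $\varphi$, then*
$$\varphi(\rho\,\mathbb R^{k'}+x)=\lim_{m\to\infty}\frac1{\gamma_m^*}\int_{G(n,k)}R^*\varphi(\rho\tau+x)\,w_m^*(\tau)\,d\tau.$$

*Proof.* The counterpart of (4) is
$$R\big(P[\,\cdot\,]^{-(k'+1)/2}\big)(\zeta)=c_0\,P[\zeta]^{-(k+1)/2}.\tag{9}$$
To prove it, let $\eta$ be the direction of $\zeta$. Choose the base point $z$ of a frame $T$ of $\zeta$ so that $T^\top PT=\operatorname{diag}(\lambda,B)$, where $B$ is a form on $\eta$. For $\xi\subset\eta$ and $y\in\xi^\perp\cap\eta$, Schur's formula gives
$$P[\xi+z+y]=\det B_\xi\cdot(\lambda+y^\top B'y),\qquad\det B'=\det B/\det B_\xi,$$
where $B'$ is the Schur complement of $B_\xi$. The integral in $y$ on the left of (9) is therefore
$$c_0\,\lambda^{-(k+1)/2}(\det B)^{-1/2}(\det B_\xi)^{-k'/2}.$$
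By Lemma 1, its mean over $\xi\in G_k(\eta)$ is $c_0(\lambda\det B)^{-(k+1)/2}$. This proves (9).

In graph coordinates $W$ over $\mathbb R^{k'}$,
$$Q_S[\zeta]=\cos^2(\eta,\mathbb R^{k'})\,\frac{\det(S+WW^\top)}{\det S}.$$
As in Step 3, all $S$-derivatives of $Q_S[\tau]^{-(k'+1)/2}$ are $O(\langle\tau\rangle^{-k'-1})$, locally uniformly in $S$. Together with (9) for $P=I$, this justifies differentiating under $R$ and gives $R|w_m^*|\le C_m\langle\zeta\rangle^{-k-1}$.

Since $k+1\ge q$, Lemma 2 yields
$$Rw_m^*(\zeta)=c_0\,[k+1]_{q,m}\,\langle\zeta\rangle^{-k-1}h(W)^m.$$
As in Step 2, this function has integral $\gamma_m^*$. Now apply (3), Lemma 3 and a rigid motion, as in Step 3. ∎

Theorem 2 covers both classes in the dual theorem of Rubin and Wang [RW, Theorem 4.6], again without $\varkappa$.

- Suppose $\int|\zeta|^{(n-k)p-n-1}|\varphi|^p\,d\zeta<\infty$ with $1\le p<(k'+1)/d$. Then $|\zeta|^{k-n+(n+1)/p}\langle\zeta\rangle^{-k-1}$ lies in $L^{p'}$, so $\varphi\in L^1_{k+1}$ by Hölder's inequality.
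- Suppose $\varphi$ is continuous for $|\zeta|>0$, is $O(|\zeta|^{\mu+k-n})$ as $|\zeta|\to0$ with $\mu>d$, and is $O(|\zeta|^{k-n})$ at infinity. Then $\varphi\in L^1_{k+1}$, and every plane with $|\zeta|>0$ is a Lebesgue point.

## Appendix. The two-stage formula of Rubin and Wang

We verify the original formula without quoting the inversion theorems of [GR] and [R3]. The outline follows [RW] and those papers. Integration over a matrix space is Zhang's device [Z]; a Gaussian weight shortens it.

**Statement.** Assume (1), and put $\ell=k'+\varkappa$ and $j=\ell-k$. For an $\ell$-plane $H=V+a$, and subspaces $\xi\in G_k(V)$ and $\eta\in G_{k'}(V)$, let
$$\Phi_H(\xi)=\int_{\xi^\perp\cap V}f(\xi+a+y)\,dy,\qquad\Psi_H(\eta)=\int_{\eta^\perp\cap V}Rf(\eta+a+v)\,dv.$$

Fix an orthonormal basis $Y$ of $\xi$, and put $C(\eta)=Y^\top\mathrm{Pr}_\eta Y$. Let $0<r<I$ be a symmetric $k\times k$ matrix. By the classification by principal angles, the $\eta\in G_{k'}(V)$ for which $C(\eta)$ has the eigenvalues of $r$ form one orbit of the stabilizer of $\xi$ in $O(V)$. The orbit is nonempty because $k+k'\le\ell$. Let $M_r\Psi(\xi)$ be the mean of $\Psi$ over it. Define $M_r\Phi(\xi)$ in the same way for functions on $G_k(V)$.

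The formula consists of
$$\Phi_H(\xi)=\frac{\Gamma_k(k/2)}{\Gamma_k(k'/2)}\lim_{r\to I}D_+^mI_+^{m-d/2}\big[(\det r)^{(d-1)/2}M_r\Psi_H(\xi)\big],\qquad m>\frac{k'-1}2,\tag{A1}$$
$$f(\xi+u)=\pi^{-j/2}\lim_{t\to0}\mathcal D^{j/2}_{-,2}F_{\xi,u}(t).\tag{A2}$$

In (A1), $\Gamma_k$ is the Siegel gamma function, and $D_+=(-1)^k\Delta$ acts on distributions. The operator $I_+^\alpha$ is convolution with $(\det r)^{\alpha-(k+1)/2}/\Gamma_k(\alpha)$ on the cone $r>0$.

In (A2), $F_{\xi,u}(t)$ is the mean of $\Phi_H(\xi)$ over the planes $H$ parallel to $\xi$ at distance $t$ from $u$. The operator $\mathcal D^\alpha_{-,2}$ is the left inverse, in the variable $x=t^2$, of
$$J^\alpha\sigma(x)=\frac1{\Gamma(\alpha)}\int_x^\infty(z-x)^{\alpha-1}\sigma(z)\,dz.$$

We use two textbook integrals [M, §2.1]. First, the kernel of $I_+^\alpha$ has Laplace transform $(\det z)^{-\alpha}$ for $\alpha>(k-1)/2$. Second, for $b\ge k$,
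$$\pi^{-bk/2}\int_{\mathbb R^{b\times k}}g(Z^\top Z)\,dZ=\frac1{\Gamma_k(b/2)}\int_{r>0}g(r)(\det r)^{(b-k-1)/2}\,dr.\tag{A3}$$

**Proof of (A1).** By (1), $f\in L^1_{n-\ell}$. Identity (5) did not use the condition $k+k'\le n-1$, so it holds with $\ell$ in place of $k'$. It shows that $\Phi=\Phi_H$ is integrable on $G_k(V)$ for almost every $H$. If $f\in C_\mu$, then $\Phi$ is continuous for every $H$, by dominated convergence.

Since $\xi^\perp\cap V=(\xi^\perp\cap\eta)\oplus(\eta^\perp\cap V)$ for $\xi\subset\eta$, Fubini's theorem gives $\Psi_H(\eta)=\int_{G_k(\eta)}\Phi$.

Put $\phi(s)=M_s\Phi(\xi)$ for $0<s<I$, and $\phi=0$ elsewhere. Each $M_s$ is a contraction on $L^1$, so $(\det s)^{-1/2}\phi(s)$ is integrable for almost every $\xi$ (for every $\xi$ in the continuous case). For a $k'\times k$ matrix $Z$, let $Z_0$ be its top square block, and define
$$\psi(Z^\top Z)=\int_{O(k')}\phi\big((UZ)_0^\top(UZ)_0\big)\,dU.\tag{A4}$$

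We claim that $M_r\Psi_H(\xi)=\psi(r)$ for $0<r<I$. Take $\eta$ with $C(\eta)=r$ and an orthonormal basis $E$ of $\eta$. Put $Z=E^\top Y$, so that $Z^\top Z=r$. The span $\xi_U$ of the first $k$ columns of $EU^\top$ is uniformly distributed in $G_k(\eta)$, and $C(\xi_U)=(UZ)_0^\top(UZ)_0$. Averaging $\Psi_H(\rho\eta)=\int\Phi(\rho\xi_U)\,dU$ over $\rho$ in the stabilizer of $\xi$ proves the claim.

Multiply (A4) by $e^{-\operatorname{tr}zZ^\top Z}$, with $z>0$, and integrate in $Z$. By invariance $U$ drops out, and the last $d$ rows of $Z$ contribute a Gaussian integral. Writing $\mathcal L$ for the Laplace transform, (A3) gives
$$\frac{\mathcal L\big[(\det r)^{(d-1)/2}\psi\big](z)}{\Gamma_k(k'/2)}=(\det z)^{-d/2}\,\frac{\mathcal L\big[(\det r)^{-1/2}\phi\big](z)}{\Gamma_k(k/2)}.$$

The operator $D_+^mI_+^{m-d/2}$ multiplies Laplace transforms by $(\det z)^{d/2}$. Its output on $0<r<I$ depends only on its input there. By uniqueness of the Laplace transform, the right side of (A1) before the limit is $(\det r)^{-1/2}M_r\Phi(\xi)$.

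As $r\to I$, the orbit defining $M_r\Phi(\xi)$ shrinks to $\xi$. So the limit is $\Phi$, uniformly if $\Phi$ is continuous, and in $L^1$ in general by density. ∎

**Proof of (A2).** Let $\sigma(x)$ be the mean of $f(\xi+\cdot)$ over the sphere in $\xi^\perp$ with centre $u$ and radius $\sqrt x$. By (1), $\int_\varepsilon^\infty|\sigma(x)|\,x^{j/2-1}dx<\infty$ for all $\varepsilon>0$. This holds for every $\xi$ in the continuous case, and for almost every $\xi$ in the $L^p$ case. Fubini's theorem and polar coordinates give
$$F_{\xi,u}(t)=\int_{\mathbb R^j}\sigma(t^2+|y|^2)\,dy=\pi^{j/2}(J^{j/2}\sigma)(t^2).$$

For $\alpha=j/2$ and any integer $N>\alpha$, Euler's beta integral gives
$$x^\alpha J^{N-\alpha}x^{-N}J^\alpha\sigma=J^Nx^{\alpha-N}\sigma.$$
So on such $\sigma$ the left inverse of $J^\alpha$ exists, and equals $x^{N-\alpha}(-d/dx)^Nx^\alpha J^{N-\alpha}x^{-N}$.

Hence the right side of (A2) before the limit is the spherical mean $\sigma(t^2)$. By continuity of translations it tends to $f(\xi+u)$, uniformly on $\xi^\perp$ or in $L^p(\xi^\perp)$, respectively. ∎
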